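\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\z}{\mathbf z}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title{Least gradient problem on annuli in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the relaxed least gradient problem on a mean convex annulus in $\R^n$, with no admissibility conditions on the data. If the outer datum is in $W^{1,p}$ with $1<p<1+\alpha(n)$, then for every integrable inner datum the minimizer is unique and lies in $W^{1,p}$, with a bound independent of the inner datum. If the inner datum is Lipschitz and the outer one is $C^2$, the minimizer lies in $W^{1,p}$ for all $p<2$, and this range is sharp. Using Scherk's singly periodic surfaces, we show that for $n\ge3$ the first result fails when $p>3/2$, and that the inner trace of a least gradient function need not have bounded variation, in contrast with the planar case.
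\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the least gradient problem (see the monograph \cite{GM})
\begin{equation}\label{LGP}
\min\bigg\{\int_\Omega|Du|\,:\,u\in BV(\Omega),\ Tu=g\bigg\}
\end{equation}
on a domain with a hole, $\Omega=\Omega_+\setminus\overline{\Omega_-}\subset\R^n$, together with its relaxation
\begin{equation}\label{REL}
\min\bigg\{J_g(u):=\int_\Omega|Du|+\int_{\partial\Omega}|Tu-g|\,d\Hm^{n-1}\,:\,u\in BV(\Omega)\bigg\}.
\end{equation}
Here $T$ is the trace operator. We write $\Gamma_\pm=\partial\Omega_\pm$, $g_\pm=g|_{\Gamma_\pm}$ and $d=\dist(\cdot,\Gamma_-)$.

In \cite{SWZ}, the authors solve \eqref{LGP} for continuous data on domains of positive mean curvature, and obtain uniqueness and H\"older estimates. Attainment of discontinuous data under curvature conditions is studied in \cite{Meyer}, and a problem with an obstacle in \cite{ZZ}. On a general Lipschitz domain only \eqref{REL} is always solvable, see \cite{MRS}, and its minimizers may be discontinuous and non-unique.

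Much more is known in the plane, where a rotation of $Du$ turns \eqref{LGP} into an optimal transport problem \cite{GRS}. In this way, the authors of \cite{DS} show that on uniformly convex planar domains $g\in W^{1,p}(\partial\Omega)$ implies $u\in W^{1,p}(\Omega)$ for $p\le2$; a weighted version is in \cite{DG2}. In \cite{DG}, Dweik and G\'orny apply this method to planar annuli. They obtain existence, uniqueness and $W^{1,p}$ estimates under admissibility conditions, which match the arcs of monotonicity of $g_-$ with those of $g_+$ and keep the level lines transversal to $\Gamma_-$. They also prove that a least gradient function with bounded trace on a planar annulus has inner trace in $BV(\Gamma_-)$. Admissibility conditions for other planar domains are given in \cite{RS,DRS}.

Our aim is to treat annuli in every dimension and without admissibility conditions. The class of domains (Definition \ref{def}) contains every region between two smooth uniformly convex bodies. The main result, Theorem \ref{main}, gives a number $\alpha=\alpha(n)>0$ with the following property. If $1<p<1+\alpha$ and $g_+\in W^{1,p}(\Gamma_+)$, then for \emph{every} $g_-\in L^1(\Gamma_-)$ problem \eqref{REL} has exactly one minimizer $u$. It attains the outer datum, and
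\begin{equation}\label{intro1}
\|\nabla u\|_{L^p(\Omega)}\le C(\Omega,p)\,\|\nabla g_+\|_{L^p(\Gamma_+)}.
\end{equation}
This applies in particular to the solution of \eqref{LGP} whenever one exists. It follows that the inner data for which \eqref{LGP} is solvable form a compact set. For more regular data, Theorem \ref{lip} gives
\begin{equation}\label{intro2}
g_+\in C^2,\ g_-\in C^{0,1}\quad\Longrightarrow\quad|\nabla u|\le Cd^{-1/2}\quad\Longrightarrow\quad u\in W^{1,p}(\Omega)\ \text{ for all }p<2,
\end{equation}
whether or not $g_-$ is attained.

Optimal transport is not available when $n\ge3$, and in Section \ref{S3} we replace it by an approximation with minimal graphs. On such a graph, the reciprocal of the area element is a Jacobi field. This controls the gradient away from the hole. Combined with a tangential gradient bound, it also gives \eqref{intro2}. Bounds of this type for the area functional near a boundary of negative mean curvature go back to Simon \cite{Simon76} (see also \cite{Bourni}); we need a version that is linear in the data.

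The main difficulty is near $\Gamma_-$ when $g_-$ is rough. In the plane, a level line is a segment and meets the hole at a point. In higher dimensions, a level surface may be attached to the hole along a fractal set and be almost tangent to it at all scales. In Section \ref{S4} we prove that a minimal graph nevertheless has area at most $Cs^\alpha$ within distance $s$ of the hole, locally and regardless of its boundary values. The proof combines the nondegeneracy property known from the obstacle problem \cite{Caf} with a dyadic alternative modelled on Bourgain's bound for the dimension of harmonic measure \cite{Bou}. The theorems are deduced in Section \ref{S5}.

Section \ref{S6} shows that both restrictions on $p$ are real. In \eqref{intro2}, the exponent $p=2$ fails on a spherical shell with smooth data. For $n\ge3$, there is a continuous least gradient function with smooth outer trace whose gradient is in no $L^p$ with $p>3/2$, and whose inner trace is not in $BV$. We do not determine the best value of $\alpha$.

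\section{Preliminaries}

For $\xi\in\R^n$ set $\LL_\xi f=\Delta f-D^2f(\xi,\xi)$. A function $f\in C^\infty(\overline\Omega)$ is \emph{strictly $(n-1)$-convex} (see \cite{HL}) if $\LL_\xi f\ge c_0>0$ for all unit vectors $\xi$. Averaging over $\xi$ gives $\Delta f\ge c_0$, so the inequality then holds for all $|\xi|\le1$.

\begin{definition}\label{def}
Let $n\ge2$ and let $\Omega_-\Subset\Omega_+$ be nonempty bounded open subsets of $\R^n$ with smooth boundaries. We call $\Omega=\Omega_+\setminus\overline{\Omega_-}$ a \emph{mean convex annulus} if:
\begin{itemize}
\item[(A1)] $\Gamma_+$ has positive mean curvature;
\item[(A2)] there is a strictly $(n-1)$-convex function $\rho$ with $\rho=0$ and $\nabla\rho\ne0$ on $\Gamma_-$, and $\rho>0$ on $\Omega\cup\Gamma_+$.
\end{itemize}
\end{definition}

Condition (A2) holds whenever $\Omega_-$ is uniformly convex. For $n\ge3$ it also allows several holes: take $\rho=|x|^2+\sum_i\log|x-a_i|+K$ with $K$ large. From now on $\Omega$ is a mean convex annulus. Note that $\rho$ is comparable to $d$.

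We also need a strictly $(n-1)$-convex function $\sigma$ with $\sigma=0$ and $|\nabla\sigma|=1$ on $\Gamma_+$, and $\sigma<0$ on $\Omega\cup\Gamma_-$. Let $d_+=\dist(\cdot,\Gamma_+)$. By (A1), the function $-d_++Kd_+^2$ is strictly $(n-1)$-convex near $\Gamma_+$ for large $K$. We obtain $\sigma$ by gluing it to $\delta(\rho-1-\max\rho)$, with $\delta$ small, by a regularized maximum. We use the same $c_0$ for $\rho$ and $\sigma$, and put $U_\eta=\{x\in\Omega:\sigma>-\eta\}$. Unless stated otherwise, constants depend only on $\Omega$ and $p$.

\subsection{Least gradient functions}

We use the following results of \cite{MRS}. For $g\in L^1(\partial\Omega)$ the functional $J_g$ has a minimizer, and a function with trace $g$ solves \eqref{LGP} if and only if it minimizes $J_g$. Moreover, there is a divergence-free field $\z$ with $|\z|\le1$ such that every minimizer $v$ satisfies
\begin{equation}\label{cal}
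(\z,Dv)=|Dv|\ \text{ in }\Omega,\qquad[\z,\n]\in\operatorname{sign}(g-Tv)\ \text{ on }\partial\Omega.
\end{equation}
Here $\n$ is the outer normal of $\Omega$, and the pairing and the normal trace are those of \cite{Anz}. One field serves all minimizers, because \eqref{cal} is the equality case of $J_g(v)\ge\int_{\partial\Omega}[\z,\n]g$.

By \cite{BDG}, the superlevel sets of a minimizer locally minimize perimeter in $\Omega$. Their boundaries are therefore smooth minimal hypersurfaces outside a relatively closed set of dimension at most $n-8$, see \cite{Mag}.

\begin{lemma}\label{out}
If $f\in BV(\Omega)$ and $f\ge0$, then
\[
\int_{\Gamma_-}Tf+c\int_\Omega f\le\int_\Omega|Df|+\int_{\Gamma_+}Tf.
\]
\end{lemma}

\begin{proof}
The Lipschitz field $Y=\nabla\rho/\max\{|\nabla\rho|,\min_{\Gamma_-}|\nabla\rho|\}$ satisfies $|Y|\le1$, $\dv Y\ge c>0$, and $Y=-\n$ on $\Gamma_-$. Integrate $f\dv Y$ by parts.
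\end{proof}

\subsection{Minimal graphs over an annulus}

Let $\eps>0$ and let $u\in C^\infty(\Omega)$ solve
\begin{equation}\label{MSE}
\dv\xi=0,\qquad\text{where }\ \xi=\frac{\nabla u}{W},\quad W=\sqrt{\eps^2+|\nabla u|^2}.
\end{equation}
Equivalently, $\LL_\xi u=0$. The graph $\Sigma\subset\Omega\times\R$ of $u/\eps$ is minimal, with unit normal $\nu=(\nabla u,-\eps)/W$ and area element $\eps^{-1}W\,dx$. Let $A$ be its second fundamental form and put $\phi=1/W$. We regard functions and vector fields on $\Omega$ as defined on $\Omega\times\R$. Then $\Delta_\Sigma f=\LL_\xi f$ and $\Delta_\Sigma\nu=-|A|^2\nu$, so
\begin{equation}\label{sub}
\Delta_\Sigma\rho\ge c_0,\qquad\Delta_\Sigma\sigma\ge c_0,\qquad\Delta_\Sigma\phi=-|A|^2\phi\le0.
\end{equation}

Let $E$ be either the subgraph or the supergraph. The field $\nu$ is divergence-free in $\Omega\times\R$. Hence $E$ locally minimizes perimeter, and
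\begin{equation}\label{min}
\Hm^n(\Sigma\cap U)\le\Hm^n(\overline E\cap\partial U)\qquad\text{for open }U\Subset\Omega\times\R.
\end{equation}
In particular, $\Hm^n(\Sigma\cap B_r)\le C(n)r^n$ for all sufficiently small balls, including those which meet the boundary.

We use De Giorgi's regularity theorem (see \cite{Mag,SimonGMT}) in the following form. There are $\theta_0,\eps_0,C>0$, depending only on $n$, such that if $P\in\Sigma$, $B_r(P)\subset\Omega\times\R$ and $|e|=1$, then
\begin{equation}\label{DG}
\mathcal E:=r^{-n}\int_{\Sigma\cap B_r(P)}\big(1-(\nu\cdot e)^2\big)\le\eps_0
\quad\Longrightarrow\quad
\sup_{P'\in\Sigma\cap B_{\theta_0r}(P)}|(P'-P)\cdot e|\le Cr\mathcal E^{1/2}.
\end{equation}
The orientation of $e$ plays no role, by compactness and the fact that two nearby parallel hyperplanes do not minimize perimeter.

\begin{lemma}\label{basic}
Let $P\in\Sigma$, $\tau\ge0$ and $f=\rho-\tau\phi$. Let $\zeta\ge0$ be a compactly supported Lipschitz function on $\R^{n+1}$. Assume that $\overline{B_r(P)}$ and the support of $\zeta$ do not meet $\Gamma_+\times\R$. Then:
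\begin{itemize}
\item[(i)] $(f(P)-t)_+\le C(n)r^{-n}\int_{\Sigma\cap B_r(P)}(f-t)_+$ for all $t\ge0$;
\item[(ii)] if $f(P)\ge0$, then $f\ge c_0r^2/4n$ at some point of $\Sigma\cap\partial B_r(P)$;
\item[(iii)] for all $h>0$,
\[
\int_\Sigma\zeta^2|\nabla^\Sigma\rho|^2\le4\int_\Sigma\rho^2|\nabla^\Sigma\zeta|^2,\qquad
\int_{\Sigma\cap\{\rho<h\}}\zeta|\nabla^\Sigma\rho|^2\le h\int_\Sigma|\nabla^\Sigma\zeta||\nabla^\Sigma\rho|.
\]
\end{itemize}
One may replace $\Sigma$ by any subset which is open and closed in $\Sigma$ near the ball, or near the support of $\zeta$.
\end{lemma}

\begin{proof}
For $t>0$, the function $(f-t)_+$ is subharmonic and vanishes near $\Gamma_-\times\R$. So (i) is the mean value inequality on minimal surfaces \cite{MS}, and the case $t=0$ follows in the limit.

The function $F=f-\frac{c_0}{4n}|\cdot-P|^2$ is strictly subharmonic and $F(P)\ge0$, so its supremum over $\Sigma\cap\overline{B_r(P)}$ is positive. Since $F\le\rho$, the supremum is attained, necessarily on $\partial B_r(P)$. This proves (ii).

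For (iii), test $\Delta_\Sigma\rho\ge0$ with $\zeta^2(\rho-t)_+$ and with $\zeta\min\{(\rho-t)_+,h\}$, and let $t\downarrow0$.
\end{proof}

\section{On the approximation of the least gradient problem by minimal graphs}\label{S3}

In this section $g\in C^\infty(\partial\Omega)$ and $0<\eps<1$. The Dirichlet problem for \eqref{MSE} is in general not solvable on an annulus, so we impose a capillary condition on the hole. With $N=\nabla d$, the boundary conditions are
\begin{equation}\label{BC}
u=g\ \text{ on }\Gamma_+,\qquad\xi\cdot N=\beta(u-g)\ \text{ on }\Gamma_-,\qquad\beta(t)=\frac{(1-\eps)t}{\sqrt{\eps^2+t^2}}.
\end{equation}

\begin{proposition}\label{approx}
Problem \eqref{MSE}, \eqref{BC} has a solution $u\in C^\infty(\overline\Omega)$. With $L=\eps+\|g_+\|_{C^2}+\|g_-\|_{C^1}$, it satisfies
\[
W\le CL\rho^{-1/2}\ \text{ in }\Omega,\qquad|\nabla(u|_{\Gamma_-})|\le CL.
\]
\end{proposition}

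\begin{proof}
We first prove the estimates for a given smooth solution.

1. At a maximum point of $u$ on $\Gamma_-$ we have $\xi\cdot N\le0$, and hence $u\le g$. Minima are treated likewise, so $|u|\le\max|g|$. Let $G$ be an extension of $g_+$ with $\|G\|_{C^2}\le CL$. For large $C$, the functions $\pm(u-G)+CL\sigma$ are subsolutions for $\LL_\xi$ and are nonpositive on $\partial\Omega$. Therefore $|u-G|\le CL|\sigma|$, and $W\le CL$ on $\Gamma_+$.

2. In a collar of $\Gamma_-$ write $x=y+dN(y)$ with $y\in\Gamma_-$. Let $|\nabla_yu|$ be the norm, in the metric of $\Gamma_-$, of the differential of $u$ with respect to $y$. Fix a cut-off function $\chi=\chi(d)\ge0$, supported in the collar and equal to $1$ near $\Gamma_-$. We claim that, for a large constant $\Lambda=\Lambda(\Omega)$,
\begin{equation}\label{Theta}
\Theta:=\chi|\nabla_yu|+\Lambda\rho W\le CL.
\end{equation}
Let $x_0$ be a maximum point of $\Theta$. If $x_0\in\Gamma_+$, Step 1 applies. Otherwise we define a vector field $X$ near $x_0$. Outside the collar let $X=0$. In the collar, choose a unit vector $Y(y_0)$ tangent to $\Gamma_-$ which realizes $|\nabla_yu|(x_0)$. Extend it by parallel transport along the geodesics of $\Gamma_-$ from $y_0$, and set $X=\chi(d)Y^i(y)\partial_{y^i}$. In both cases $H=Xu+\Lambda\rho W$ has a local maximum at $x_0$, equal to $\Theta(x_0)$.

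The $C^2$ norm of $X$ is bounded. The Lie derivative of the metric of $\Gamma_-$ along $Y$ vanishes at $y_0$, so the symmetric part of $DX(x_0)$ has norm at most $C\rho(x_0)$. Suppose that $x_0\in\Omega$, and let $(e_i)$ be an orthonormal basis of the tangent space of $\Sigma$. Since $H\phi=\nu\cdot X+\Lambda\rho$ and $A$ is symmetric, at $x_0$ we have
\begin{align*}
(\Delta_\Sigma+|A|^2)(H\phi)&=2\sum_iD_{e_i}\nu\cdot D_{e_i}X+\nu\cdot\Delta_\Sigma X+\Lambda(\Delta_\Sigma\rho+\rho|A|^2)\\
&\ge-C\rho|A|-C+\Lambda(c_0+\rho|A|^2)>0
\end{align*}
for large $\Lambda$. By \eqref{sub}, the left side equals $\phi\Delta_\Sigma H+2\nabla^\Sigma\phi\cdot\nabla^\Sigma H\le0$, a contradiction.

Hence $x_0\in\Gamma_-$. The vector $\mu=N-(\xi\cdot N)\xi$ points into $\Omega$. So $\partial_\mu H\le0$ and $\partial_\mu(\rho W)>0$, which gives $\partial_\mu(Xu)<0$. At $x_0$ we have $\xi\cdot D_\xi X=0$ and $D_NX=D_XN$. Using \eqref{BC}, we find
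\[
\partial_\mu(Xu)=D^2u(\mu,X)+W\xi\cdot D_XN=W\,X(\xi\cdot N)=W\beta'(u-g)\,(Xu-Xg).
\]
As $\beta'>0$, we get $\Theta(x_0)=Xu<Xg\le L$. This proves \eqref{Theta}, and with it the bound on $\Gamma_-$.

3. By \eqref{Theta}, $\rho\le CL\phi$ in $\Omega$. Near $\Gamma_-$ we also have $|\nabla^\Sigma d|^2=\phi^2(\eps^2+|\nabla u|^2-(\partial_Nu)^2)\le CL^2\phi^2$, and $\rho/d$ is smooth there. Thus $|\nabla^\Sigma\rho|\le CL\phi$ everywhere. For large $K$, the function $\sqrt\rho-KL\phi$ is negative on $\partial\Omega$. At a point where it is positive,
\[
\Delta_\Sigma(\sqrt\rho-KL\phi)\ge\frac1{2\sqrt\rho}\Big(c_0-\frac{|\nabla^\Sigma\rho|^2}{2\rho}\Big)\ge\frac{c_0-CK^{-2}}{2\sqrt\rho}>0.
\]
So it is nowhere positive, which is the bound on $W$.

4. For existence, apply the method of continuity to the data $tg$, $t\in[0,1]$, starting from $u=0$. The linearized problem is uniquely solvable because $\beta'>0$. The tangential bound and $|\xi\cdot N|\le1-\eps$ bound $W$ on $\Gamma_-$, with a constant depending on $\eps$. Since $\phi$ is superharmonic, $W$ is then bounded in $\Omega$, uniformly in $t$. The standard $C^{1,\gamma}$ and Schauder estimates for Dirichlet and conormal conditions \cite[Chapters 4 and 10]{LU} complete the argument.
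\end{proof}

These solutions are almost minimizers of the relaxed problem.

\begin{lemma}\label{energy}
The solution from Proposition \ref{approx} satisfies $(1-\eps)J_g(u)\le\min J_g+C\eps$.
\end{lemma}

\begin{proof}
Since $\dv\xi=0$ and $|\xi|\le1$, we have $J_g(v)\ge\int_{\partial\Omega}g\,\xi\cdot\n$ for all $v\in BV(\Omega)$. On the other hand,
\[
\int_{\partial\Omega}g\,\xi\cdot\n=\int_\Omega\xi\cdot\nabla u+\int_{\Gamma_-}(u-g)\beta(u-g).
\]
It remains to use $\xi\cdot\nabla u\ge|\nabla u|-\eps$ and $t\beta(t)\ge(1-\eps)(|t|-\eps)$.
\end{proof}

The next estimate does not involve $g_-$, but it degenerates at the hole. The restriction $p\le2$ is the same as in \cite{DS}.

\begin{proposition}\label{weighted}
For $1<p\le2$ and small $\eta>0$, the solution from Proposition \ref{approx} satisfies
\[
\int_\Omega\rho^pW^p\,dx+\frac1\eta\int_{U_\eta}|\nabla^\Sigma\sigma|^2W^p\,dx\le C\int_{\Gamma_+}(\eps^2+|\nabla g_+|^2)^{p/2}.
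\]
\end{proposition}

\begin{proof}
The function $(a,b)\mapsto a^pb^{1-p}$ is convex on $(0,\infty)^2$, increasing in $a$ and decreasing in $b$. By \eqref{sub}, $\Phi=\rho^p\phi^{1-p}$ is subharmonic on $\Sigma$. It vanishes on the inner boundary together with its gradient. Let $\Psi=\eta(1-e^{\sigma/\eta})\ge0$, which vanishes on the outer boundary $\partial_+\Sigma$. Green's formula gives
\[
\int_\Sigma e^{\sigma/\eta}\Big(c_0+\frac{|\nabla^\Sigma\sigma|^2}\eta\Big)\Phi\le-\int_\Sigma\Phi\,\Delta_\Sigma\Psi\le\int_{\partial_+\Sigma}\Phi\,|\nabla^\Sigma\sigma|.
\]
Put $W_0=(\eps^2+|\nabla g_+|^2)^{1/2}\le W$. On $\partial_+\Sigma$ we have $|\nabla^\Sigma\sigma|=W_0/W$, and the area element is $\eps^{-1}W_0$. Hence the right side equals
\[
\eps^{-1}\int_{\Gamma_+}\rho^pW^{p-2}W_0^2\le C\eps^{-1}\int_{\Gamma_+}W_0^p.
\]
The choice $\eta=1$ bounds the first term in the statement. For small $\eta$ we have $\rho\ge c$ on $U_\eta$, and we obtain the bound on the second.
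\end{proof}

\section{Area of a minimal graph near the inner boundary}\label{S4}

In this section $u$ is any solution of \eqref{MSE} in $\Omega$, for any $\eps>0$. No boundary condition is imposed.

\begin{theorem}\label{area}
There are $\alpha=\alpha(n)\in(0,1)$ and constants $r_0,C>0$ depending only on $\Omega$ such that
\[
\Hm^n\big(\Sigma\cap B_{r_0}(P_0)\cap\{\rho<s\}\big)\le Cs^\alpha\qquad\text{for all }P_0\in\Gamma_-\times\R\text{ and }s>0.
\]
\end{theorem}

We first reduce to a part of $\Sigma$ which is essentially a single sheet over the boundary. Then we show that, in each dyadic cube, either the height of this sheet drops sharply or the sheet is high over a fixed portion of the cube. Lemma \ref{basic}(ii) prevents the first case from occurring too often.

\begin{proof}
Multiplying $\rho$ by a constant, assume that $|\nabla\rho(P_0)|=1$. Near $P_0$ we use coordinates $(y,t)\in\R^n\times[0,\infty)$, where $t=\rho$ and $y$ is constant along the gradient lines of $\rho$. We choose them Euclidean at $P_0$, and take $r_0$ so small that the chart is $2$-bi-Lipschitz in $B_{10r_0}(P_0)$ and this ball misses $\Gamma_+\times\R$. Let $\pi(y,t)=y$ and $e=\nabla\rho/|\nabla\rho|$, and let $j(y,t)\,dy$ be the area element of $\{\rho=t\}$. For Borel sets $\Sigma'\subset\Sigma$ in the chart,
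\begin{equation}\label{proj}
\int_{\Sigma'}|\nu\cdot e|=\int\sum_{(y,t)\in\Sigma'}j(y,t)\,dy,\qquad1-|\nu\cdot e|\le1-(\nu\cdot e)^2\le4|\nabla^\Sigma\rho|^2.
\end{equation}

Put $\gamma=1/(8n)$ and $M=\exp(8^{n+1}/\gamma)$. It suffices to consider small $s$. Define $h$, $s_1$ and $\lambda$ by
\[
s_1=4Ms=\frac{c_0h^2}{4n},\qquad\lambda=h^{-\gamma}.
\]
Cover the projection of $B_{r_0}(P_0)$ by a grid of closed cubes $Q_0$ of side $\ell_0=\lambda h$. We write $kQ$ for the concentric dilate of a cube $Q$.

\emph{Step 1: separating the lowest part of $\Sigma$.} Lemma \ref{basic}(iii) gives
\begin{equation}\label{tilt}
\int_{\Sigma\cap B_{8r_0}(P_0)\cap\{\rho<4h\}}|\nabla^\Sigma\rho|^2\le Ch.
\end{equation}
Call $Q_0$ \emph{good} if the integral of $|\nabla^\Sigma\rho|^2$ over $\Sigma\cap(5Q_0\times(0,4h))$ is at most $h^n\lambda^{-2n-2}$. There are at most $Ch^{1-n}\lambda^{2n+2}$ other cubes. Over each of them $\Sigma\cap\{\rho<s\}$ has area at most $C\ell_0^n$, so together they contribute at most
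\begin{equation}\label{bad}
Ch\lambda^{3n+2}\le Ch^{1/2}.
\end{equation}

Fix a good cube $Q_0$ and let $P\in\Sigma\cap(3Q_0\times[h,2h])$. In $B_{h/4}(P)$, the excess with respect to $e(P)$ is at most $C\lambda^{-2n-2}+Ch^2\le C\lambda^{-2n-2}$. By \eqref{DG}, the oscillation of $\rho$ on $\Sigma\cap B_{\theta_0h/4}(P)$ is at most $Ch\lambda^{-n-1}$. The set $\Sigma\cap(3Q_0\times[h,2h])$ is covered by $C\lambda^n$ such balls. Its image under $\rho$ therefore has measure at most $Ch/\lambda<h$.

Choose $h_0\in[h,2h]$ outside this image, and choose the side $E$ of $\Sigma$ so that $3Q_0\times\{h_0\}$ misses $\overline E$. Set
\[
\Sigma_0=\Sigma\cap(3Q_0\times(0,h_0)).
\]
Lemma \ref{basic} applies to $\Sigma_0$ over the interior of $3Q_0$.

\emph{Step 2: $\Sigma_0$ is almost a single sheet.} Let $m(y)$ be the number of points of $\Sigma_0$ above $y$. For a dyadic subcube $Q\subset Q_0$ of side $\ell$, put
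\[
S(Q)=\sup\{\rho(P):P\in\Sigma_0,\ \pi(P)\in3Q\}\le2h,
\]
with $\sup\emptyset=0$. Note that $S$ is monotone under inclusion. We claim that
\begin{equation}\label{sheet}
\int_{Q\cap\{m\ge2\}}m\,dy\le C(n)\,S(Q)\,\ell^{n-1}.
\end{equation}
Apply \eqref{min} to the interior of $Q\times(t,h_0)$. The top face misses $\overline E$. The lateral faces meet $\overline E$ only up to height $S(Q)$, and the bottom face meets it only where $m\ge1$. Now use \eqref{proj} and $|j(y,t)-j(y,0)|\le Ct$, and let $t\downarrow0$. We get
\[
(1-CS(Q))\int_Qm\,j(y,0)\,dy\le(1+CS(Q))\int_{Q\cap\{m\ge1\}}j(y,0)\,dy+C(n)S(Q)\ell^{n-1}.
\]
For small $h$ we have $C\ell_0\le1$, so $\int_Q(m-1)_+\le C(n)S(Q)\ell^{n-1}$. This implies \eqref{sheet}.

\emph{Step 3: the dyadic alternative.} In this step all unnamed constants depend only on $n$. Let $r_1=Dh$, where $D=D(n)\ge32$ is fixed below. Lemma \ref{basic}(ii), with $\tau=0$ and $r=h$, shows that
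\begin{equation}\label{nondeg}
S(Q)\ge s_1\quad\text{if $Q$ meets $\pi(\Sigma_0)$ and }\ell\ge r_1/8.
\end{equation}
Let $Z$ be the set of $y\in Q_0$ such that $m(y)=1$ and the point of $\Sigma_0$ above $y$ has height less than $s$. We claim that, for some $b=b(n)\in(0,1)$ and $\kappa=\gamma b/2$, every dyadic cube $Q\subset Q_0$ satisfies
\begin{equation}\label{claim}
|Z\cap Q|\le r_1^b\,\ell^{n-b}\max\{1,S(Q)/s_1\}^\kappa.
\end{equation}
This is trivial when $\ell\le r_1$. We argue by induction on the side. Let $\ell>r_1$ and $Z\cap Q\neq\emptyset$, so that $S:=S(Q)\ge s_1$. Let $Q'$ be a dyadic cube of side $\ell/8$ with a vertex at the centre of $Q$.

\emph{Case 1: $S(Q')\le S/M$.} Apply \eqref{claim} to the $8^n$ subcubes of side $\ell/8$. By \eqref{nondeg}, either $Z\cap Q'=\emptyset$ or $1\le S(Q')/s_1\le S/(Ms_1)$. Thus
\[
|Z\cap Q|\le8^b\big(1-8^{-n}(1-M^{-\gamma b/2})\big)\,r_1^b\ell^{n-b}(S/s_1)^\kappa.
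\]
The coefficient in front equals $1$ at $b=0$, and its derivative there is $\log8-4<0$. So \eqref{claim} holds if $b$ is small.

\emph{Case 2: $S(Q')>S/M$.} Take $P\in\Sigma_0$ above $3Q'$ with $\rho(P)>S/M$. The ball $B_{\ell/10}(P)$ projects into $Q$. Write $\Sigma_Q=\Sigma_0\cap\pi^{-1}(Q)$. Parts (i) and (iii) of Lemma \ref{basic} give
\begin{equation}\label{high}
\Hm^n\big(\Sigma_Q\cap\{\rho>S/2M\}\big)\ge c\ell^n,\qquad\int_{\Sigma_Q}|\nabla^\Sigma\rho|^2\le CS^2\ell^{n-2}.
\end{equation}
Recall that $S\le2\ell/D$. If $D$ is large, \eqref{proj}, \eqref{sheet} and \eqref{high} show that the set
\[
Z'=\{y\in Q:\ m(y)=1\text{ and the point above $y$ has height greater than }S/2M\}
\]
has measure at least $\theta|Q|$, where $\theta=\theta(n)\in(0,1)$.

For $t\in(S/4M,S/2M)$ let $E_t=\{y\in Q:(y,t)\in E\}$. By Sard's theorem, almost every line $\{y=\text{const}\}$ is transversal to $\Sigma$. Such a line lies outside $E$ at height $h_0$ and changes side at each crossing. Since $t>s$, up to null sets we have
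\[
Z'\subset E_t,\qquad Z\cap E_t=\emptyset.
\]
By \eqref{high} and the area bound, $\int_{\Sigma_Q}|\nabla^\Sigma\rho|\le CS\ell^{n-1}$. The coarea formula then allows us to fix $t$ with $\Per(E_t;\operatorname{int}Q)\le C\ell^{n-1}$.

Let $(Q_i)$ be the maximal dyadic subcubes of $Q$ with $|E_t\cap Q_i|\le\frac\theta2|Q_i|$, and let $\ell_i$ be their sides. They are proper subcubes, they cover almost all of $Z\cap Q$, and
\[
\sum_i|Q_i|\le\frac{1-\theta}{1-\theta/2}|Q|\le(1-\theta/2)|Q|.
\]
In the parent of $Q_i$, both $E_t$ and its complement occupy a fixed proportion of the volume. By the relative isoperimetric inequality, $E_t$ has perimeter at least $c\ell_i^{n-1}$ inside this parent. Hence the cubes $Q_i$ of side $2^{-k}\ell$ have total volume at most $C2^{-k}|Q|$. For small $b$ it follows that
\[
\sum_i\ell_i^{n-b}\le\ell^{n-b}\Big(1-\frac\theta2+C\sum_{k\ge1}(2^{kb}-1)2^{-k}\Big)\le\ell^{n-b}.
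\]
Summing \eqref{claim} over the cubes $Q_i$ and using $S(Q_i)\le S$, we obtain \eqref{claim} for $Q$.

\emph{Step 4: conclusion.} For $Q=Q_0$, estimate \eqref{claim} yields
\[
|Z|\le\ell_0^n(D/\lambda)^b(2h/s_1)^\kappa\le C\ell_0^nh^{\gamma b/2}.
\]
By \eqref{proj} and \eqref{sheet},
\[
\Hm^n\big(\Sigma\cap(Q_0\times(0,s))\big)\le C\ell_0^n(h^{\gamma b/2}+h^\gamma)+4\int_{\Sigma\cap(Q_0\times(0,s))}|\nabla^\Sigma\rho|^2.
\]
Sum over the good cubes and use \eqref{tilt} and \eqref{bad}. Since $s$ is a constant multiple of $h^2$, the theorem follows with $\alpha=\gamma b/4$.
\end{proof}

The area bound removes the weight from Proposition \ref{weighted}.

\begin{proposition}\label{unweight}
If $1<p<1+\alpha$, then
\[
\int_{\{d<r_0/2\}}W^p\,dx\le C\int_{\{d<3r_0\}}\rho^pW^p\,dx<\infty.
\]
In particular, every solution of the minimal surface equation in $\Omega$ has gradient in $L^p$ up to $\Gamma_-$.
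\end{proposition}

\begin{proof}
Let $P\in\Sigma$ with $d(P)<3r_0$. Put $\tau=(\rho W)(P)$ and $f=\rho-\tau\phi$, so that $f(P)=0$. Lemma \ref{basic}(ii) gives $P'\in\Sigma\cap\partial B_{r_0}(P)$ with $f(P')\ge c$. Then $\tau<(\rho W)(P')$, and $P'$ lies over a fixed compact subset of $\Omega$. So $\rho W$ is bounded on $\{d<3r_0\}$, and the second integral is finite.

Now suppose that $P\in B=B_{r_0}(P_0)$ with $P_0\in\Gamma_-\times\R$. Lemma \ref{basic}(i) at $P'$ gives $\int_{\Sigma\cap3B}f_+\ge c$. Where $f>0$ we have $\rho W>\tau$ and $\rho\ge f$, so that $\Phi=\rho(\rho W)^{p-1}\ge\tau^{p-1}f_+$. Therefore
\[
W(P)^{p-1}=\tau^{p-1}\rho(P)^{1-p}\le C\rho(P)^{1-p}\int_{\Sigma\cap3B}\Phi.
\]
Since $p-1<\alpha$, Theorem \ref{area} gives $\int_{\Sigma\cap B}\rho^{1-p}\le C$. Hence $\int_{\Sigma\cap B}W^{p-1}\le C\int_{\Sigma\cap3B}\Phi$. Cover $\{d<r_0/2\}\times\R$ by such balls, with bounded overlap of the balls $3B$. Summing and multiplying by $\eps$ gives the result.
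\end{proof}

\section{Least gradient problem: uniqueness and $W^{1,p}$ regularity}\label{S5}

We can now prove the main result. The number $\alpha=\alpha(n)$ is the one from Theorem \ref{area}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a mean convex annulus. Let $1<p\le2$, $g_+\in W^{1,p}(\Gamma_+)$ and $g_-\in L^1(\Gamma_-)$. Then \eqref{REL} has a unique minimizer $u$. It belongs to $W^{1,1}(\Omega)$, its trace on $\Gamma_+$ is $g_+$, and $\|d\,\nabla u\|_{L^p(\Omega)}\le C\|\nabla g_+\|_{L^p(\Gamma_+)}$. If $p<1+\alpha$, then $u\in W^{1,p}(\Omega)$ and
\[
\|\nabla u\|_{L^p(\Omega)}\le C\|\nabla g_+\|_{L^p(\Gamma_+)}.
\]
The constants depend only on $\Omega$ and $p$.
\end{theorem}

As in \cite{SWZ}, uniqueness comes from comparing level sets. Since $g_+$ may be discontinuous, we replace the separation of level sets at $\Gamma_+$ by a flux estimate.

\begin{proof}
1. \emph{A regular minimizer.} Choose smooth $g_k$ converging to $g$ in $L^1(\Gamma_-)$ and in $W^{1,p}(\Gamma_+)$, and choose $\eps_k\downarrow0$. Let $u_k$ be given by Proposition \ref{approx}. Fix $q\in(1,p]$ with $q<1+\alpha$. By Propositions \ref{weighted} and \ref{unweight},
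\[
\limsup_k\|\rho\nabla u_k\|_{L^p}\le C\|\nabla g_+\|_{L^p},\qquad\limsup_k\|\nabla u_k\|_{L^q}\le C\|\nabla g_+\|_{L^q}.
\]
Every component of $\Omega$ is adjacent to $\Gamma_+$, by the maximum principle for $\rho$. So Poincar\'e's inequality shows that $u_k\rightharpoonup u$ in $W^{1,q}(\Omega)$ along a subsequence, and the traces converge in $L^1$. The limit attains $g_+$ and satisfies the stated estimates. By Lemma \ref{energy} it minimizes $J_g$, and $\int|\nabla u_k|\to\int|\nabla u|$.

2. \emph{The flux through $\Gamma_+$.} Let $v$ be any minimizer, let $\delta>0$ and put $G=\{v\ge u+\delta\}$. For $|\xi|\le1$ set $a(\xi)=|\nabla\sigma|^2-(\xi\cdot\nabla\sigma)^2$. Let $\z$ be as in \eqref{cal}, so that $\z=\nabla u/|\nabla u|$ a.e.\ on $\{\nabla u\ne0\}$. We claim that
\begin{equation}\label{flux}
\int_{G\cap U_\eta}a(\z)|\nabla u|\,dx=o(\eta)\qquad\text{as }\eta\downarrow0.
\end{equation}
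By Proposition \ref{weighted}, the functions $a(\nabla u_k/|\nabla u_k|)^{1/p}|\nabla u_k|$ have norm $O(\eta^{1/p})$ in $L^p(U_\eta)$, uniformly in $k$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, they converge as measures to $a(\z)^{1/p}|\nabla u|$. Hence $\int_{U_\eta}a(\z)|\nabla u|^p=O(\eta)$.

Next let $\zeta=\min\{(v-u)_+,\delta\}$. On the part of $\Gamma_+$ where $T\zeta>0$ we have $Tv>g$, and so $[\z,\n]=-1$. The Gauss--Green formula for $\z$ and $\zeta\,(1+\sigma/\eta)_+$ gives
\[
\frac1\eta\int_{U_\eta}\zeta\,(|\nabla\sigma|+\z\cdot\nabla\sigma)\,dx\longrightarrow\int_{\Gamma_+}T\zeta\,(1+[\z,\n])=0.
\]
Since $\zeta=\delta$ on $G$ and $a(\z)\le C(|\nabla\sigma|+\z\cdot\nabla\sigma)$, we get $\int_{G\cap U_\eta}a(\z)=o(\eta)$. H\"older's inequality now gives \eqref{flux}.

3. \emph{Comparison of level sets.} Let $\tilde u=\max\{u,v-\delta\}$. The inequality
\[
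J_g(\tilde u)+J_{g-\delta}(\min\{u,v-\delta\})\le J_g(u)+J_{g-\delta}(v-\delta)
\]
shows that $\tilde u$ minimizes $J_g$. Let $S_t$ and $\tilde S_t$ be the supports in $\Omega$ of the perimeter measures of the nested sets $\{u>t\}\subset\{\tilde u>t\}$. Let $R_t$ be the union of their singular sets. By the strong maximum principle, $(S_t\cap\tilde S_t)\setminus R_t$ is open and closed in $S_t\setminus R_t$. Thus
\[
S_t'=S_t\setminus(\tilde S_t\cup R_t)
\]
is a smooth minimal hypersurface which is closed in $\Omega\setminus R_t$. It is stationary in all of $\Omega$ by the usual cut-off argument, because $\Hm^{n-2}(R_t)=0$ and its area in interior balls of radius $r$ is at most $Cr^{n-1}$.

Let $x\in S_t'$ be a Lebesgue point of $u$ and $v$. Near $x$ we have $\tilde u>t$ a.e., while $\{u>t\}$ has density $1/2$ at $x$. Hence $u(x)=t\le v(x)-\delta$. Since $u\in W^{1,1}(\Omega)$, the coarea formula shows that $\Hm^{n-1}(S_t'\setminus G)=0$ for a.e.\ $t$.

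Consider the field $X=\rho^2\nabla\sigma-\sigma\nabla(\rho^2)$. Its divergence along a hyperplane with unit normal $\xi$ is $\rho^2\LL_\xi\sigma-\sigma\LL_\xi(\rho^2)\ge c_0\rho^2$. The field $\min\{1,-\sigma/\eta\}X$ is Lipschitz and vanishes on $\partial\Omega$. It may therefore be used in the first variation of $S_t'$ whenever $S_t$ has finite area. For a.e.\ $t$ this gives
\[
c_0\int_{S_t'\setminus U_\eta}\rho^2\,d\Hm^{n-1}\le C\int_{S_t\cap G\cap U_\eta}\Big(\frac{a(\z)}\eta+1\Big)d\Hm^{n-1}.
\]
By \eqref{flux} and the coarea formula, the right side tends to zero in $L^1(dt)$. Hence $S_t'$ is empty for a.e.\ $t$.

4. \emph{Conclusion.} By Step 3, for a.e.\ $t$,
\[
\Per(\{\tilde u>t\};\Omega)=\Per(\{u>t\};\Omega)+\Per(\{u\le t<\tilde u\};\Omega).
\]
Put $f=\tilde u-u\ge0$. Integration in $t$ gives $\int|D\tilde u|\ge\int|Du|+\int|Df|$. Since $Tu=g$ on $\Gamma_+$, Lemma \ref{out} yields
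\[
0=J_g(\tilde u)-J_g(u)\ge\int_\Omega|Df|+\int_{\Gamma_+}Tf-\int_{\Gamma_-}Tf\ge c\int_\Omega f.
\]
So $v\le u+\delta$ for every $\delta>0$. The same argument for $-u$ and $-v$ gives $v=u$.
\end{proof}

The next corollary describes how restrictive the problem \eqref{LGP} is on an annulus.

\begin{corollary}
Let $1<p<1+\alpha$ and fix $g_+\in W^{1,p}(\Gamma_+)$. The set of $g_-\in L^1(\Gamma_-)$ for which \eqref{LGP} has a solution is nonempty, bounded in $W^{1-1/p,p}(\Gamma_-)$ and compact in $L^p(\Gamma_-)$. For each such $g_-$ the solution is unique and satisfies \eqref{intro1}.
\end{corollary}

\begin{proof}
A minimizer of \eqref{REL} solves \eqref{LGP} for its own trace. So the set in question consists of the inner traces of the functions given by Theorem \ref{main}. These functions are bounded in $W^{1,p}(\Omega)$, and the trace theorem applies. The set is closed because $|J_g-J_{g'}|\le\|g-g'\|_{L^1}$, so that a weak limit of minimizers is a minimizer for the limiting datum.
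\end{proof}

When the inner datum is Lipschitz, we obtain the full range of exponents.

\begin{theorem}\label{lip}
Let $\Omega\subset\R^n$ be a mean convex annulus, $g_+\in C^2(\Gamma_+)$ and $g_-\in C^{0,1}(\Gamma_-)$. Then the minimizer of \eqref{REL} satisfies
\[
|\nabla u|\le C\big(\|g_+\|_{C^2}+\|g_-\|_{C^{0,1}}\big)\,d^{-1/2}\quad\text{a.e.\ in }\Omega.
\]
In particular, $u\in C^{0,1/2}(\overline\Omega)\cap W^{1,p}(\Omega)$ for all $p<2$. Moreover, its trace on $\Gamma_-$ is Lipschitz.
\end{theorem}

\begin{proof}
In Step 1 of the proof of Theorem \ref{main}, take $g_k$ to be mollifications of $g$. The bounds of Proposition \ref{approx} are then uniform in $k$ and pass to the limit.
\end{proof}

\section{Conclusions}\label{S6}

We close by examining how far the exponents can be improved. The first example shows that Theorem \ref{lip} is sharp in every dimension.

\begin{example}
Let $\Omega=\{1<|x|<2\}$, $g_+=x_n$ and $g_-=-3$. Then the minimizer $u$ is not in $W^{1,2}(\Omega)$.

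Indeed, comparing $u$ with $\max\{u,-2\}$ and using Lemma \ref{out}, we find that $u\ge-2$. Hence $[\z,\n]=-1$ on $\Gamma_-$. Let $V_\eta=\{1<|x|<1+\eta\}$ and $N=x/|x|$. Since $\dv\z=0$, we have $\int_{V_\eta}\z\cdot N=\eta\,\Hm^{n-1}(\Gamma_-)$, and so $\int_{V_\eta}(1-\z\cdot N)\le C\eta^2$. Denote components orthogonal to $N$ by a prime. Then $|\nabla'u|=|\z'||\nabla u|$ and $|\z'|^2\le2(1-\z\cdot N)$, which gives
\[
\frac1\eta\int_{V_\eta}|\nabla'u|\le C\|\nabla u\|_{L^2(V_\eta)}.
\]
If $\nabla u\in L^2(\Omega)$, the inner trace is therefore a constant $c$. Extend $u$ by $c$ to a continuous function on $\overline{B_2}$, and take $t\in(-1,1)$ with $t\ne c$. The boundary of $\{u>t\}$ stays away from $\overline{B_1}$, so it is stationary in $B_2$. By the convex hull property \cite{SimonGMT}, it is contained in $\{x_n=t\}\setminus B_1$. This set does not disconnect $B_2$, which contradicts the outer boundary condition.
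\end{example}

The second example shows that, for $n\ge3$, rough inner data really lower the exponent. It uses a comparison principle.

\begin{lemma}\label{comp}
Let $g$ be smooth with values in $[0,1]$, and let $u$ be the minimizer. Let $O\subset\R^n$ be open and let $b\in C^\infty(O)$ have nonvanishing gradient and minimal level sets. If $g=0$ on $\partial\Omega\cap\{b<0\}$ and $\{u>0\}\cap\{b<0\}\Subset O$, then $u=0$ in $\Omega\cap\{b<0\}$.
\end{lemma}

\begin{proof}
By truncation and uniqueness, $0\le u\le1$. Extend $u$ by zero, and let $u^-$ be its trace on $\{b=0\}$ from the side $\{b<0\}$. The function $f=u\chi_{\{b<0\}}$ has compact support in $O$. Integrating the divergence-free field $\nabla b/|\nabla b|$ against $Df$, we get
\[
\int_{\{b=0\}}u^-\le\int_{\Omega\cap\{b<0\}}|Du|+\int_{\partial\Omega\cap\{b<0\}}Tu.
\]
This implies $J_g(u-f)\le J_g(u)$, and so $f=0$ by uniqueness.
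\end{proof}

\begin{theorem}\label{scherk}
For every $n\ge3$ there are a mean convex annulus $\Omega\subset\R^n$ and a least gradient function $u\in C(\overline\Omega)$ with $u|_{\Gamma_+}\in C^\infty(\Gamma_+)$ such that $\nabla u\notin L^p(\Omega)$ for every $p>3/2$, and $u|_{\Gamma_-}\notin BV(\Gamma_-)$.
\end{theorem}

\begin{proof}
1. \emph{The domain.} Write points as $(x,y,t)\in\R\times\R^{n-2}\times\R$. Choose a smooth radial function $F(y)$ with $D^2F\le\frac1nI$ such that $F=1$ for $|y|\le1$, $F\ge1$ for $|y|\le2$ and $F>1$ for $|y|=2$. We also require that $F\to-\infty$ at infinity and that $0$ is a regular value of $F$. Then
\[
\rho=x^2+(t+1)^2-F(y)
\]
is strictly $(n-1)$-convex. Let $\Omega_-=\{\rho<0\}$ and let $\Omega_+$ be a large ball centred at $(0,0,-1)$.

Let $\Pi$ be a hyperplane parallel to the axis $\{x=0,\ t=-1\}$, at a distance in $(0,1)$ from it. Fix any open slab around $\Pi$. We shall construct a smooth datum $g_+$, and smooth data $g_-$ depending on a small parameter $\ell$, such that the minimizers $u_\ell$ take values in $[0,1]$, equal $0$ on one side of the slab and $1$ on the other, and satisfy
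\begin{equation}\label{blow}
\int_\Omega|\nabla u_\ell|^p\ge c\,\ell^{3-2p}|\log\ell|^{4-4p},\qquad\int_{\Gamma_-}|\nabla(u_\ell|_{\Gamma_-})|\ge c\,|\log\ell|.
\end{equation}
Constants may now depend on $\Pi$ and the slab, but not on $\ell$. By the symmetry of $\Omega$, we may assume that $\Pi=\{\lambda=0\}$, where $\lambda=x-st$ and $s>0$.

2. \emph{The barriers.} For $\tau>0$ and $t>0$, define $\omega=\omega_\tau(y_1,t)$ by
\[
e^{\omega}\sinh(t\cosh\tau+2\tau)-e^{-\omega}\sinh(t\cosh\tau)=2\cosh\tau\cos y_1.
\]
On the graph $x=t\sinh\tau+\omega_\tau(y_1,t)$ this equation reads
\[
\frac{\cosh(x+e^{-\tau}t+\tau)}{1+e^{-2\tau}}-\frac{\cosh(x-e^{\tau}t-\tau)}{1+e^{2\tau}}=\cos y_1.
\]
After a rigid motion of the $(x,t)$-plane, it takes the form $a_1^2\cosh(x/a_1)-a_2^2\cosh(t/a_2)=\cos y_1$ with $a_1^2+a_2^2=1$. This is Scherk's singly periodic surface, so the graph is minimal. Solving the quadratic equation for $e^\omega$, we find
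\begin{equation}\label{asym}
\Big|\omega_\tau-\log\Big(\cos y_1+\sqrt{\cos^2y_1+\min\{t,1\}}\Big)\Big|\le C(\tau).
\end{equation}

Let $s_1=s/2=\sinh\tau_1$ and $s_2=3s/2=\sinh\tau_2$. Put $r=\ell|\log\ell|^2$ and $t_1=9r^2$. For $t\ge-t_1$ and $i=1,2$ define
\[
Y_i(y,t)=s_i(t+2t_1)+\ell\,\omega_{\tau_i}\Big(\frac{y_1}\ell,\frac{t+2t_1}\ell\Big)+(-1)^iC_1\ell.
\]
The level sets of $x-Y_i$ are minimal. By \eqref{asym}, if $C_1$ is large and $\ell$ is small, then
\begin{equation}\label{Y}
Y_1<Y_2,\qquad|Y_i-s_it|<r.
\end{equation}

3. \emph{The data.} Fix a small $t_0>0$ and put $\delta=st_0/8$, so that $\{|\lambda|\le\delta\}$ lies in the slab. Let
\[
O=\{|y|<2,\ |t|<t_0,\ |\lambda|<2\delta\},\qquad O'=O\cap\{t>-t_1\}.
\]
The faces $\{|y|=2\}$ and $\{t=-t_0\}$ of $\overline O$ lie in $\Omega_-$. On $\overline\Omega\cap\overline O$ we have $t\ge-x^2\ge-Ct_0^2$. Hence, on this set and for small $\ell$,
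\begin{equation}\label{wedge}
x\le s_1t+r\ \Rightarrow\ \lambda<\delta,\qquad x\ge s_2t-r\ \Rightarrow\ \lambda>-\delta.
\end{equation}
If one of these two hypotheses holds and also $|\lambda|\le\delta$, then $t<t_0/2$. Define
\begin{align*}
K_0&=\overline\Omega\cap\Big(\{\lambda\le-\delta\}\cup\big(\overline O\cap\{x\le s_1t-r\}\big)\cup\big(\overline{O'}\cap\{x\le Y_1\}\big)\Big),\\
K_1&=\overline\Omega\cap\Big(\{\lambda\ge\delta\}\cup\big(\overline O\cap\{x\ge s_2t+r\}\big)\cup\big(\overline{O'}\cap\{x\ge Y_2\}\big)\Big).
\end{align*}
These compact sets are disjoint. In view of \eqref{Y} and \eqref{wedge}, we only have to exclude $s_2t+r\le x\le s_1t-r$. This would force $t<0$ and $0<|x|\le s_2|t|\le s_2x^2$, which is impossible for small $t_0$. Choose a smooth $g$ with values in $[0,1]$, equal to $0$ on $K_0\cap\partial\Omega$ and to $1$ on $K_1\cap\partial\Omega$. Since $\overline O$ misses $\Gamma_+$, we can take $g_+$ independent of $\ell$. By Theorem \ref{lip}, the minimizer $u_\ell$ is continuous on $\overline\Omega$.

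We apply Lemma \ref{comp} three times: to $\lambda+\delta$ in $\R^n$, then to $x-s_1t+r$ in $O$, and then to $x-Y_1$ in $O'$. The required compact containment follows from the previous applications and the properties of $O$ listed above, except at the face $\{t=-t_1\}$ of $O'$. For that face, note that the second application and \eqref{Y} give $|x-s_1t|\le r$ on $O'\cap\{u_\ell>0,\ x<Y_1\}$. If $t\le0$ there, then $|x|\le2r$ and so $t\ge-4r^2>-t_1/2$. The same argument applies to $1-u_\ell$. We conclude that $u_\ell=0$ for $\lambda<-\delta$, that $u_\ell=1$ for $\lambda>\delta$, and that in $\overline\Omega\cap O'$
\begin{equation}\label{trap}
u_\ell=0\ \text{ where }x<Y_1,\qquad u_\ell=1\ \text{ where }x>Y_2.
\end{equation}

4. \emph{Proof of \eqref{blow}.} Let $|y|<1$ and $-t_1<t<\ell/2$. By \eqref{asym},
\[
Y_i=\ell\log\frac{t+2t_1}\ell+O(\ell)\ \text{ if }\cos\frac{y_1}\ell\le-\frac12,\qquad
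Y_i=O(\ell)\ \text{ if }\cos\frac{y_1}\ell\ge\frac12.
\]
Take $y$ of the first kind, and take $x$ with $C_2\ell\le x-\ell\log(2t_1/\ell)\le(C_2+1)\ell$, where $C_2$ is large. By \eqref{trap}, we have $u_\ell(x,y,0)=1$ and $u_\ell(x,y,C_3t_1)=0$ for a suitable $C_3$. These pairs $(x,y)$ form a set of measure at least $c\ell$. H\"older's inequality on the vertical segments gives $\int_\Omega|\partial_tu_\ell|^p\ge c\,\ell\,t_1^{1-p}$, which is the first bound.

Next consider the points of $\Gamma_-\cap O'$ with $|y|<1$ and $-\frac12\ell|\log\ell|<x<-C_2\ell$. There $u_\ell=1$ for $y$ of the first kind and $u_\ell=0$ for $y$ of the second kind. For each such $x$, the variation in $y$ is at least $c/\ell$. Integration in $x$ gives the second bound.

5. \emph{Superposition.} Take a monotone sequence of parallel hyperplanes $\Pi_k$ as in Step 1, with disjoint slabs. Let $u^k$ be the function constructed for $\Pi_k$, and let $g^k$ be its datum. Replacing $u^k$ by $1-u^k$ if necessary, we assume that $u^k=1$ on the side containing the later slabs. The outer data do not depend on $\ell$, so we can first choose summable $c_k>0$ such that $\sum c_kg^k_+$ converges in $C^\infty$. By \eqref{blow}, we can then choose $\ell=\ell_k$ so that
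\[
c_k\|\nabla u^k\|_{L^{3/2+1/k}(\Omega)}\ge k,\qquad c_k\int_{\Gamma_-}|\nabla(u^k|_{\Gamma_-})|\ge k.
\]
Put $u=\sum c_ku^k$ and $g=\sum c_kg^k$. Let $\mathcal T_k(v)=\min\{(v-\sum_{i<k}c_i)_+,c_k\}$, so that $\mathcal T_ku=c_ku^k$ and $\mathcal T_kg=c_kg^k$. For every $v\in BV(\Omega)$, the coarea formula gives
\[
J_g(v)\ge\sum_kJ_{\mathcal T_kg}(\mathcal T_kv)\ge\sum_kc_kJ_{g^k}(u^k)\ge J_g(u).
\]
So $u$ is a continuous least gradient function with smooth outer trace. Truncation does not increase the norms of the gradient, so the lower bounds above complete the proof.
\end{proof}

\begin{remark}
Let $p_n$ be the supremum of the exponents for which \eqref{intro1} holds on all mean convex annuli in $\R^n$. Theorems \ref{main} and \ref{scherk} give $1<p_n\le3/2$ for $n\ge3$, and we do not know the exact value. We also leave open whether $g\in W^{1,p}(\partial\Omega)$, on both components, implies $u\in W^{1,p}(\Omega)$ for every $p<2$. The results above give this conclusion for $1<p<1+\alpha$, and for all $p<2$ under the assumptions of Theorem \ref{lip}.
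\end{remark}

\end{document}
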